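\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.6cm]{geometry}

\title{On the full cycle spaces of flag domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\s}{\mathfrak s}
\newcommand{\qq}{\mathfrak q}
\newcommand{\U}{\mathcal U}
\newcommand{\tU}{\tilde{\mathcal U}}
\newcommand{\B}{\mathcal B}
\newcommand{\tB}{\tilde{\mathcal B}}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\CD}{\mathcal C_q(D)}
\newcommand{\MD}{\mathcal M_D}
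\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be an open orbit of a noncompact simple real form $G_0$ in a flag manifold of $G$. Hong and Huckleberry proved that the group theoretical cycle space $\MD$ is closed in the component $\CD$ of the Barlet space which contains it. We compute $\CD$ for every $D$. Outside the Hermitian holomorphic case it is equivariantly biholomorphic to a domain in a Luna slice bundle over $\MD$, with $\MD$ as the zero section. In particular, $\MD$ is a $G_0$-equivariant holomorphic retract of $\CD$. In the Hermitian holomorphic case such a retraction exists except for exactly two series of domains.
\end{abstract}

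\section{Background and notation}

Let $\g_0=\kk_0\oplus\s_0$ be a Cartan decomposition of a noncompact simple real Lie algebra, with involution $\theta$. Dropping the subscript $0$ means complexification. Let $G$ be the simply connected group with Lie algebra $\g$, and let $G_0,K_0,K$ be the corresponding connected subgroups. The base point of $\Omega=G/K$ is $x_0$. For $x=gx_0$, the conjugates of $\theta,\kk,\s,K$ by $g$ are denoted by $\theta_x,\kk_x,\s_x,K_x$. The Killing form is $\kappa$.

A flag domain is an open $G_0$-orbit $D$ in $Z=G/Q$. We exclude the trivial case $D=Z$. Exactly one $K$-orbit $C_0$ is contained in $D$, and it is compact (\cite{W,FHW}). Put $q=\dim C_0$. We write $\CD$ for the connected component of $C_0$ in the Barlet space of compact $q$-cycles in $D$, and $\MD$ for the connected component of $C_0$ in $G(C_0)\cap\CD$. In \cite{HH} one first passes to an irreducible component of the cycle space of $Z$. This will turn out to make no difference.

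If $G_0$ is of Hermitian type, $\B_+$ and $\B_-$ denote its bounded symmetric domain with the two invariant complex structures. If $G(C_0)$ is the compact dual of $\B_\pm$, then $\MD=\B_\pm$ and $D$ is said to be of \emph{Hermitian holomorphic type}.

The universal domain is
\[
\U=\{g\exp(iX)x_0:\ g\in G_0,\ X\in\s_0,\ \|\ad X\|<\pi/2\}\subset\Omega .
\]
An Iwasawa-Borel subgroup is a Borel subgroup $B$ which contains the factor $A_0N_0$ of an Iwasawa decomposition. Its open orbit in $\Omega$ is $Bx_0=ANx_0$. We use the following known facts.

\begin{itemize}
\item[(F1)] The map $[g,X]\mapsto g\exp(iX)x_0$ is a diffeomorphism of $G_0\times_{K_0}\{\|\ad X\|<\pi/2\}$ onto $\U$. Thus $\U$ is contractible and $x_0$ is its only $K_0$-fixed point. In the Hermitian case $\U=\B_+\times\B_-$ (\cite{AG,BHH}).
\item[(F2)] $\U$ is a connected component of the open set $\bigcap_{k\in K_0}kBx_0$ (\cite{Ba,H1}).
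\item[(F3)] If $D$ is not of Hermitian holomorphic type, then $\U$ is a connected component of $\{gx_0:gC_0\subset D\}$, and $gx_0\mapsto gC_0$ identifies it with $\MD$ (\cite{HW,FH,FHW}).
\item[(F4)] $D$ contains a closed complex submanifold $\Sigma$ of codimension $q$ which lies in an affine Schubert cell and meets $C_0$ in exactly one point, transversally (\cite[Theorem 9.1.1]{FHW}).
\item[(F5)] A point of $Z$ whose isotropy algebra is opposite to its complex conjugate lies in an open orbit. If $G_0$ and $K_0$ have equal rank, the converse holds. In that case, if $Z$ is the closed orbit in the projective space of an irreducible module with invariant Hermitian form $h$, the flag domains are the components of $\{h\ne0\}$ (\cite{W}).
\end{itemize}

\section{The main result}

Write $\N_C$ for the normal bundle of a submanifold $C\subset Z$. Decompose the $K$-module
\[
T:=H^0(C_0,\N_{C_0})=T_{C_0}\MD\oplus W .
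\]

\begin{theorem}\label{main}
\textup{(a)} Suppose that $D$ is not of Hermitian holomorphic type. Then $\CD$ is $G_0$-equivariantly biholomorphic to a domain in the restriction to $\U$ of the vector bundle $G\times_KW\to\Omega$, and $\MD$ corresponds to the zero section. In particular, there is a $G_0$-equivariant holomorphic submersion
\[
r:\CD\longrightarrow\MD\qquad\text{with}\qquad r|\MD=\mathrm{id}.
\]
\textup{(b)} Suppose that $D$ is of Hermitian holomorphic type. Then $\CD=\MD$, except in the series \textup{(1a)} and \textup{(2a)} below. For these two series there is no $G_0$-equivariant holomorphic map $\CD\to\MD$.
\end{theorem}

We first relate this to earlier work. The module $T$ was computed by Fels, Huckleberry and Wolf, who also proved that the cycle space is smooth at $C_0$ (\cite[Part IV]{FHW}). Hong and Huckleberry proved that $\MD$ is closed in $\CD$ (\cite[Theorem 2.1]{HH}), which determines $\CD$ when $W=0$. They expressed the hope that $\CD$ could be computed in general, and suggested that it should be a bundle of Luna slice type over $\MD$. Later Huckleberry proved that $\CD$ is Kobayashi hyperbolic (\cite{H2}).

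A retract is closed, so Theorem~\ref{main}(a) strengthens the theorem of \cite{HH}, and it gives a precise form of the suggested slice structure. Its proof goes through the explicit computation, which we state next.

For symplectic and orthogonal groups, the points of $Z$ are flags of isotropic subspaces. The signature of a member of a flag is that of the invariant Hermitian form $h$, with the positive index written first. When we give a signature, $h$ is understood to be nondegenerate on that member. A tilde marks objects which belong to a larger group $\tilde G_0\supset G_0$. Consider the following cases.

\begin{itemize}
\item[(1)] $\g_0=\mathfrak{sp}(n,\R)\subset\tilde\g_0=\mathfrak{su}(n,n)$, $n\ge2$. The largest member has positive index $1$, and some member has signature $(1,k)$ with $k\le n-2$. Put
\begin{itemize}
\item[(1a)] $M=\tB_+$ if $Z=\PP^{2n-1}$,
\item[(1b)] $M=\tU$ if $n\geq3$ and the largest member has signature $(1,1)$,
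\item[(1c)] $M=\tB_+\times\B_-$ otherwise.
\end{itemize}
\item[(2)] $\g_0=\mathfrak{so}(a,2l+1)\subset\tilde\g_0=\mathfrak{so}(a,2l+2)$, $a\ge2$, $l\ge1$. Some member has signature $(k,l)$ with $k\ge1$, all smaller members are negative definite, and we are not in case (8). Put
\begin{itemize}
\item[(2a)] $M=\tB_+$ if $a=2$ and the flags have only one member,
\item[(2b)] $M=\tB_+\times\B_-$ if $a=2$ and they have more than one,
\item[(2c)] $M=\tU$ if $a\ge3$.
\end{itemize}
\item[(3)] $\g_0=\g_{2(2)}\subset\tilde\g_0=\mathfrak{so}(3,4)$. Here $D$ is any of the five flag domains other than the twistor space of the quaternionic symmetric space $G_0/K_0$ and its preimage in $G/B$. Put $M=\tU$.
\item[(4)] $\g_0=\mathfrak f_{4(4)}\subset\tilde\g_0=\mathfrak e_{6(2)}$. Here $Z$ is the closed orbit in $\PP^{25}$, and $C_0$ is the variety of isotropic planes in a symplectic $\C^6$. Put $M=\tU$.
\item[(5)] $G_0\subset\tilde G_0$ is one of the pairs of complex groups $Sp_{2n}\subset SL_{2n}$, $Spin_{2n+1}\subset Spin_{2n+2}$ $(n\ge2)$, $G_2\subset Spin_7$. Here $Z=Z_1\times Z_2$, where $Z_1$ is respectively $\PP^{2n-1}$, the spinor variety or the $5$-dimensional quadric, and $Z_2$ is not a point. Put $M=\tU$.
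\end{itemize}

In the last three cases $V$ is the standard module. We specify a $G$-module $E$, a cone $\Xi$ of nonzero real vectors in $E^*$, and functions $f_x$ on $\Xi$. For $\mathfrak{sl}_n(\R)$, a point $x\in\Omega$ is a symmetric form $b_x$ on $V$ of determinant $1$. For orthogonal groups it defines a splitting $V=V_+\oplus V_-$.

\begin{itemize}
\item[(6)] $\g_0=\mathfrak{sl}_{2l+1}(\R)$, $l\geq1$. The flags have at least two members, and the smallest has dimension $l$. Here $E=V$, $\Xi$ consists of all nonzero real covectors, and $f_x(\xi)=b_x^{-1}(\xi,\xi)$.
\item[(7)] $\g_0=\mathfrak{sl}_n(\R)$, $n\ge5$, and the flags have type $(1,n-1)$. Here $E=\Lambda^2V^*$, $\Xi$ consists of the decomposable bivectors, and $f_x(u\wedge v)=b_x(u,v)^2-b_x(u,u)b_x(v,v)$.
\item[(8)] $\g_0=\mathfrak{so}(2p+1,2l+1)$, $p,l\ge1$, and $Z$ is the variety of isotropic subspaces of dimension $p+l$. Here $E=V^*$, $\Xi$ consists of the isotropic vectors, and $f_x(\xi)=\langle\xi_+,\xi_+\rangle$.
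\end{itemize}
In these cases $M$ is the connected component of $\U\times\{0\}$ in
\begin{equation}\label{linear}
\{(x,y)\in\U\times E:\ \xi(y)^2\ne f_x(\xi)\text{ for all }\xi\in\Xi\}.
\end{equation}

\begin{theorem}\label{list}
Up to isomorphism of the pair $(\g_0,D)$, the cases \textup{(1)--(8)} are exactly those with $\CD\ne\MD$. In each of them there is a $G_0$-equivariant biholomorphic map $M\to\CD$ which takes $\U$, or $\B_+$ in \textup{(1a)} and \textup{(2a)}, onto $\MD$.
\end{theorem}

This is proved in \S\S\ref{deformations}--\ref{nonhermitian}. The second ingredient, proved in \S\ref{normal}, says that all of $\tU$ is a holomorphic tubular neighborhood of $\U$.

\begin{theorem}\label{tube}
Let $G_0\subset\tilde G_0$ be one of the pairs in \textup{(1)--(5)}, and let $\tilde W$ be the orthogonal complement of $\s$ in $\tilde\s$. Then $\Exp[g,w]=g\exp(w)x_0$ maps
\[
\mathcal W=\{[g,w]\in G\times_K\tilde W:\ gx_0\in\U,\ g\exp(tw)x_0\in\tU\text{ for }0\le t\le1\}
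\]
biholomorphically onto $\tU$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(a) There is nothing to prove if $\CD=\MD$. In (6)--(8) the assertion is contained in Theorem~\ref{list}, because $\Omega\times E=G\times_KE$. If $M=\tU$, apply Theorem~\ref{tube}.

If $M=\tB_+\times\B_-$, then $W$ is the part of $\tilde W$ which is tangent to $\tB_+$, and $\exp W$ fixes the base point of $\tB_-$. Hence $\Exp$ maps $\mathcal W\cap(G\times_KW)$ biholomorphically onto a closed submanifold of $M$. This submanifold has the dimension of $M$, so it equals $M$.

(b) The only listed domains of Hermitian holomorphic type are (1a) and (2a). A $G_0$-equivariant holomorphic map intertwines the vector fields given by $\g$. So it suffices to find a subalgebra of $\g$ which has a fixed point in $\tB_+$ and none in $\B_+$.

In (1a) the points of $\tB_+$ are the positive $n$-planes, and those of $\B_+$ are the Lagrangian ones. A non-Lagrangian $n$-plane contains a symplectic plane $\Pi$ and is preserved by $\mathfrak{sp}(\Pi)$, which preserves no Lagrangian subspace.

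In (2a) the points of $\tB_+$ are isotropic lines in $V\oplus\C v_0$, and those of $\B_+$ lie in $V$. For a line $\C(v+v_0)$ in $\tB_+$ the vector $v\in V$ is nonisotropic. The line is fixed by $\mathfrak{so}(v^\perp)$, which preserves no isotropic line in $V$.
\end{proof}

\begin{remark}
Outside (6)--(8) the fibers of $r$ are star-shaped, so $\MD$ is also an equivariant strong deformation retract of $\CD$. In (6)--(8) the fibers are given by \eqref{linear}, and we make no claim about their topology.

If $W\ne0$, then $r$ is never holomorphically locally trivial, so part (a) cannot be improved in that direction. Indeed, the fiber $F$ is hyperbolic by \cite{H2}, and holomorphic families of automorphisms of such a manifold are constant (\cite{R}). Local triviality would therefore give $\CD=\U\times F$ with a diagonal $G_0$-action. The zero section would be the graph of an equivariant map $\U\to F$. Its differential at $x_0$ vanishes, since $\s$ and $W$ have no common constituent (see \S\ref{tangent}). So $G_0$ would fix a point of $F$. Its representation on the tangent space $W$ there would be bounded, hence trivial, whereas $W^K=0$.
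\end{remark}

\section{Deformations of the base cycle}\label{deformations}

\subsection{The tangent space}\label{tangent}

The module $T$ is known from \cite[Part IV]{FHW}. We give a short derivation in the form needed here.

\begin{proposition}\label{T}
The module $T$ is multiplicity free and $T^K=0$. One has $W\ne0$ exactly in the cases \textup{(1)--(8)}, and then $T$ is isomorphic to the tangent space of $M$ at its base point.
\end{proposition}

\begin{proof}
Let $\mathfrak t\subset\kk$ be a Cartan subalgebra and $\mathfrak h$ its centralizer in $\g$. A point of $C_0$ has isotropy algebra $\qq=\mathfrak h+\sum_{\alpha(\lambda)\le0}\g_\alpha$, where $\lambda\ne0$ is dominant for a $\theta$-stable positive system. Let $B_K\subset K\cap Q$ be the negative Borel subgroup of $K$.

The normal space $\g/(\kk+\qq)$ is a quotient of $\s$. The nonzero weights of $\s$ have multiplicity one. Such a weight \emph{survives} in the quotient if and only if every root restricting to it is positive on $\lambda$. The weight $0$ does not survive.

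By Frobenius reciprocity, the multiplicity in $T$ of the irreducible module $E_\mu$ is the dimension of $\operatorname{Hom}_{B_K}(E_\mu,\g/(\kk+\qq))$. This is the space of vectors $v$ of weight $\mu$ in the normal space with
\begin{equation}\label{relations}
X_{-\alpha}^{\langle\mu,\alpha^\vee\rangle+1}v=0\quad\text{for all simple roots $\alpha$ of $\kk$.}
\end{equation}
The first assertion follows. The surviving highest weights of $\s$ give $T_{C_0}\MD$.

Let $\mu\ne0$ be any other dominant weight of $\s$. Since $E_\mu$ does not occur in $\s$, one of the relations \eqref{relations} fails in $\s$ itself. In each case of the table below there is just one simple $\alpha$ for which $\mu'=\mu-(\langle\mu,\alpha^\vee\rangle+1)\alpha$ is a weight of $\s$. Hence $E_\mu\subset W$ if and only if $\mu$ survives and $\mu'$ does not.

Such a $\mu$ exists only if the nonzero weights of $\s$ have different lengths. This excludes the simply laced algebras which are complex or of equal rank. It also excludes $\mathfrak{sp}(p,l)$, $\mathfrak f_{4(-20)}$, $\mathfrak{sl}_n(\mathbb H)$, $\mathfrak e_{6(-26)}$ and $\mathfrak{so}(n,1)$. The remaining noncomplex algebras are as follows.

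\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|>{\raggedright\arraybackslash}p{3.5cm}|l|>{\raggedright\arraybackslash}p{2.6cm}|>{\raggedright\arraybackslash}p{3.7cm}}
$\g_0$&nonzero weights of $\s$&$\mu$&$\mu'$&$E_\mu\subset W$ iff\\ \hline
$\mathfrak{sp}(n,\R)$&$\pm2e_i$, $\pm(e_i+e_j)$&$e_1+e_2$&$2e_2$&$e_2\le0<e_1+e_2$\\
$\mathfrak{so}(a,2l+1)$&$\pm e_i\pm f_j$, $\pm e_i$, and $\pm f_j$ for odd $a$&$e_1$&$e_1-f_l$&$|e_0|<e_1\le f_l$\\
$\mathfrak{sl}_n(\R)$, $n\ge5$&$\pm2e_i$, $\pm e_i\pm e_j$, and $\pm e_i$ for odd $n$&$e_1+e_2$&$2e_2$&$\lambda_1>\lambda_2=\lambda_{n-1}>\lambda_n$\\
$\mathfrak{sl}_{2l+1}(\R)$&as above, $n=2l+1$&$e_1$&$e_1-e_l$, or $-2e_1$ if $l=1$&$\lambda_1>\lambda_{l+1}>\lambda_n$, and $\lambda_1=\lambda_l$ or $\lambda_{l+2}=\lambda_n$\\
$\g_{2(2)}$&$\pm e\pm3f$, $\pm e\pm f$&$e+f$&$e-3f$&$e\le3f$\\
$\mathfrak f_{4(4)}$&$\pm f\pm e_1\pm e_2\pm e_3$, $\pm f\pm e_i$&$f+e_1$&$\mu-e_2+e_3$&$f=e_3=0$, $e_1=e_2$\\
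$\mathfrak e_{6(6)}$&$\pm e_1\pm e_2\pm e_3\pm e_4$, $\pm e_i\pm e_j$&$e_1+e_2$&$\mu-e_3+e_4$&never
\end{tabular}
\end{center}

The letters $e$ and $f$ denote the standard coordinates of the factors of $\kk$. In the last column they are evaluated on $\lambda$. The coordinate $e_0$ is that of $\mathfrak h\cap\s$ if $a$ is odd, and is $0$ otherwise. For $\mathfrak{sl}_n$ the eigenvalues of $\lambda$ are $\lambda_1\ge\dots\ge\lambda_n$. We treat $\mathfrak{sl}_4(\R)$ as $\mathfrak{so}(3,3)$. In the Hermitian cases one must add the mirror image of the row under the automorphism which exchanges $\B_+$ and $\B_-$. For $\mathfrak{so}(2p+1,2l+1)$ one must add the row with the two factors exchanged.

For a complex algebra $\lambda=(\lambda^1,\lambda^2)$, and a root survives if and only if it is positive on both components. Here $\mu$ is the highest short root. The root $\mu'$ is $e_1-e_n$ for $B_n$, $2e_2$ for $C_n$, the long simple root for $G_2$, and a root of full support for $F_4$. This gives (5).

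In terms of flags, the conditions in the table are those of (1)--(4) and (6)--(8). Two of them hold at once only in (1b) and (8). Finally, in (1)--(5) the module $\tilde W$ is respectively $\Lambda^2\C^n\oplus(\Lambda^2\C^n)^*$, $\C^a$, $\C^2\otimes\C^2$, $\C^2\otimes\C^6$, and the module of the highest short root. It equals $W$ when $M=\tU$. In the other cases of (1) and (2), $W$ is the summand tangent to $\tB_+$. In (6)--(8) we have $W\cong E$.
\end{proof}

If $W=0$, then $\MD$ is open in $\CD$, and it is closed by \cite[Theorem 2.1]{HH}. So it remains to identify $\CD$ with $M$ in (1)--(8). Put $d=\dim T$.

\subsection{Complete families}

\begin{lemma}\label{smooth}
$D$ contains no compact subvariety of dimension greater than $q$. Every compact $q$-cycle which is homologous to $C_0$ in $D$ is a connected submanifold of multiplicity one.
\end{lemma}

\begin{proof}
The translates $g\Sigma$, $g\in G_0$, of the slice in (F4) cover $D$. Each lies in an affine space, so it meets a compact subvariety of $D$ in a finite set. This proves the first assertion.

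A cycle $C$ homologous to $C_0$ has intersection number $1$ with every $g\Sigma$. A local intersection number is at least the multiplicity of $C$ at the point. So all multiplicities are $1$ and $C$ is smooth. Each component has positive intersection number with $\Sigma$, so there is only one.
\end{proof}

Let $\Delta$ be the unit disk. We say that an open subset $M$ of an algebraic variety has the \emph{extension property} if every holomorphic map $\Delta\setminus\{0\}\to M$ which is meromorphic at $0$ extends to a holomorphic map $\Delta\to M$.

\begin{lemma}\label{extension}
$\U$ has the extension property.
\end{lemma}

\begin{proof}
Let $\gamma$ be such a map, and let $f\in\C[\Omega]$ be an eigenfunction of an Iwasawa-Borel subgroup. By (F1) and (F2), $f$ has a holomorphic logarithm on $\U$. So the meromorphic function $f\circ\gamma$ has winding number $0$ around the origin, and it is holomorphic and nonzero there.

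Since $G_0$ is Zariski dense in $G$, these eigenfunctions span $\C[\Omega]$. Hence $\gamma$ extends with $\gamma(0)\in\Omega$. The complement of each $kBx_0$ lies in the zero set of such an eigenfunction, so $\gamma(0)\in\U$ by (F2).
\end{proof}

\begin{proposition}\label{criterion}
Consider one of the cases \textup{(1)--(8)} other than \textup{(1a)} and \textup{(2a)}. Suppose that $M$ is open in a smooth irreducible quasiprojective $G$-variety $\A$. Let $\phi:m\mapsto C_m$ be an equivariant algebraic family of $q$-cycles in $Z$, parametrized by $\A$, which takes the base point $m_0$ to $C_0$. Assume that
\begin{itemize}
\item[\textup{(i)}] $M$ is a connected component of $\{m\in\A:C_m\subset D\}$,
\item[\textup{(ii)}] for every $m\in M$, either $h^0(\N_{C_m})\le d$ or $H^1(\N_{C_m})=0$,
\item[\textup{(iii)}] $M$ has the extension property.
\end{itemize}
In case \textup{(6)} assume also that $\phi|M$ is injective. Then $\phi:M\to\CD$ is biholomorphic.
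\end{proposition}

\begin{proof}
Choose a smooth projective compactification $\bar\A$ to which $\phi$ extends as a morphism to the Chow variety. Let $M'$ be the component of $\{m\in\bar\A:C_m\subset D\}$ which contains $M$. Since $M'\cap\A$ is connected, it equals $M$. Every point of $M'$ is therefore the center of a disk whose other points lie in $M$, and (iii) gives $M'=M$. So $\phi:M\to\CD$ is proper. Its fibers are finite, because holomorphic functions separate the points of $M$.

Consequently $\CD$ has dimension at least $d$ at each $C_m$. By Lemma~\ref{smooth}, $C_m$ is a submanifold, so near $C_m$ the Barlet space is the reduced Douady space. It has embedding dimension at most $h^0(\N_{C_m})$, and it is smooth if $H^1(\N_{C_m})=0$ (\cite{Ko}). By (ii), $\CD$ is smooth along the connected set $\phi(M)$. Its dimension there is its dimension at $C_0$, which is $d$. Thus $\phi$ is open, and it is a finite surjective map of connected manifolds. This settles case (6).

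The fiber over $C_0$ is finite and $K_0$-stable, so it consists of $K_0$-fixed points. Hence it is $\{m_0\}$, and it suffices to show that $d\phi$ is injective at $m_0$. Linearize the $K_0$-actions at $m_0$ and $C_0$, and suppose that $d\phi$ kills a highest weight vector $v$ of weight $\nu$. Since $\phi$ is finite, it has a nonzero Taylor coefficient along $\C v$. This coefficient is a highest weight vector of $T$ of weight $k\nu$ with $k\ge2$. By Proposition~\ref{T} and its table, both $\nu$ and $k\nu$ can be highest weights of $T$ only in case (6). So $\phi$ has degree one and is biholomorphic.
\end{proof}

By equivariance, $\phi$ maps $\U$ onto $\MD$. In (1)--(5) condition (iii) follows from Lemma~\ref{extension}, since $M$ is closed in $\tU$.

For symplectic and orthogonal groups we check (ii) by lifting to full flags. Put $Y=K/B_K$. Let $\iota:Y\to G/B$ be a deformation of the standard embedding, through holomorphic maps whose projections to $Z$ lie in $D$. Let $C\subset D$ be the image of $Y$, and let $\qq_\iota\subset\g\otimes\OO_Y$ be the pullback of the bundle of isotropy algebras of $Z$. Line bundles on $Y$ are determined by their Chern classes. So $\qq_\iota$ is filtered by the line bundles $\OO(\beta)$, where $\beta$ runs through the $\mathfrak t$-weights of $\qq$.

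\begin{lemma}\label{vanishing}
If $H^2(Y,\qq_\iota)=0$, then $H^1(\N_C)=0$. If $\g_0$ is $\mathfrak{sp}(n,\R)$ or $\mathfrak{so}(a,2l+1)$ and $\beta$ is a weight of $\g$, then $H^2(Y,\OO(\beta))=0$, unless $a=2p+1$ and $\beta=-e_p-f_l$.
\end{lemma}

\begin{proof}
The pullback to $Y$ of an ample bundle on $Z$ does not change under the deformation. So $Y\to C$ factors through a finite map $C_0\to C$, which is an isomorphism by Lemma~\ref{smooth}. The sequence $0\to\qq_\iota\to\g\otimes\OO_Y\to TZ|_Y\to0$ gives $H^1(C,TZ)=0$. Since $H^2(C,TC)=0$ (\cite{Bo}), the first assertion follows.

By Bott's theorem, $H^2(\OO(\beta))\ne0$ requires two positive coroots of $\kk$ with $\langle\beta+\rho,\alpha^\vee\rangle<0$. For these algebras $\langle\beta,\alpha^\vee\rangle\ge-2$ for all coroots. So both coroots are simple and $\langle\beta,\alpha^\vee\rangle=-2$. They are orthogonal, since otherwise their sum would be a coroot with pairing $-4$. Inspection of the weights leaves only the stated exception.
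\end{proof}

\section{The Hermitian case}\label{hermitian}

In (1a) and (2a) the group $\tilde G$ acts on $Z$ (\cite{O}). By (F5), $D$ is also a flag domain of $\tilde G_0$, with the same base cycle. For $\tilde G_0$ the module $W$ is zero, so $\CD=\tB_+$.

\subsection{Symplectic groups}

Consider (1b) and (1c). Let $\omega$ be the symplectic form and $h(u,v)=i\omega(u,\bar v)$. Let $\A$ be the variety of splittings $\C^{2n}=V_+\oplus V_-$ into $n$-planes such that $\omega:V_+\times V_-\to\C$ is perfect. In (1c) we require $V_-$ to be Lagrangian. The cycle $C_m$ consists of the isotropic flags $F_j=P_j\oplus R_j$, where $P_j\subset V_+$ and $R_j\subset V_-$ have the dimensions given by the signature of $F_j$ on $D$. Isotropy amounts to $\omega(P_j,R_j)=0$.

The domain $M$ is the set of pairs with $V_+$ positive and $V_-$ negative. It lies in $\A$, because the $\omega$-orthogonal space of a positive $n$-plane is positive. For $m\in M$ each $P_j\oplus R_j$ has the required signature, so $C_m\subset D$.

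At a boundary point of $M$ in $\A$, the form $h$ has a radical on $V_+$ or on $V_-$. Let $v\neq0$ lie in the radical on $V_+$. Since $k\le n-2$, there is a $k$-plane $R\subset V_-$ orthogonal to $v$ for both $\omega$ and $h$. Then $\C v\oplus R$ is degenerate, and it is a member of a flag in $C_m$. In (1b) the same argument applies to $V_-$. In (1c) the radical on $V_-$ is $V_-\cap\bar V_-$, so it contains a real vector. This vector lies in the largest member of some flag in $C_m$, and an isotropic subspace which contains a nonzero real vector is degenerate. This proves (i).

In (1b), $Z$ is a hypersurface in the flag manifold $\tilde Z$ of $SL_{2n}$ of the same type. The cycle $C_m$ is its transversal intersection with $\tilde C_m=\PP(V_+)\times\PP(V_-)$. So $\N_{C_m}$ is the restriction of the normal bundle of $\tilde C_m$ in $\tilde Z$. The pairs $(\tilde C_m,C_m)$ are all equivalent under $GL_{2n}$, and therefore $h^0(\N_{C_m})=d$.

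In (1c) take $k$ minimal. For a full flag $(R_j)$ in $V_-$, indexed by dimension, put $P=V_+\cap R_{n-1}^\perp$. The full isotropic flags
\[
R_1\subset\dots\subset R_k\subset P\oplus R_k\subset\dots\subset P\oplus R_{n-1}
\]
define a lift $\iota$ of $C_m$. Lemma~\ref{vanishing} gives (ii).

\subsection{Orthogonal groups}\label{orthogonal}

We give the construction for all $a\ge2$, since it is also needed for (2c). Let $\tilde V=V\oplus\C v_0$, where $v_0$ is real, orthogonal to $V$, and $\langle v_0,v_0\rangle=-1$. Put $h(u,v)=\langle u,\bar v\rangle$. A point of $\tilde\Omega$ is an orthogonal splitting $\tilde V=\tilde V_+\oplus\tilde V_-$ into oriented subspaces of dimensions $a$ and $2l+2$. In even dimension the orientation selects a family of maximal isotropic subspaces, and we use only that family.

Let $\A\subset\tilde\Omega$ be the set where the component of $v_0$ in $\tilde V_-$ is nonisotropic. Equivalently, no maximal isotropic subspace $\tilde R\subset\tilde V_-$ lies in $V$. Take such an $\tilde R$, a full flag $R_1\subset\dots\subset R_l=\tilde R\cap V$, and a full isotropic flag $(P_j)$ in $\tilde V_+$. These data are parametrized by a copy of $Y$. Define $\iota:Y\to G/B$ by
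\[
F_i=R_i\quad(i\le l),\qquad F_{l+j}=(\tilde R\oplus P_j)\cap V,
\]
and let $C_m$ be the projection to $Z$. At the base point this is $C_0$.

Let $m\in\tU$. Applying (F3), or (F1) if $a=2$, to the quadric of $\tilde V$, we see that $\pm h>0$ on the nonzero isotropic vectors of $\tilde V_\pm$. Thus $\tilde R$ and its conjugate span a negative definite space of dimension $2l+2$. This space cannot lie in $V$, so $m\in\A$.

The space $\tilde F=\tilde R\oplus P_j$ has signature $(j,l+1)$. Hence the orthogonal complement of the span of $\tilde F$ and its conjugate is positive definite. Write $v_0=z+\bar z+v'$ with $z\in\tilde F$ and $v'$ in that complement. Then $-1=2h(z,z)+\langle v',v'\rangle$, so $h(z,z)<0$. Now $F_{l+j}$ is the $h$-orthogonal complement of $z$ in $\tilde F$, so it has signature $(j,l)$. All members of the full flag are thus nondegenerate. By (F5) and connectedness, $C_m\subset D$.

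Condition (ii) follows from Lemma~\ref{vanishing} once the exceptional weight is dealt with. Consider the subbundle $\mathfrak n=R_l\wedge R_l^\perp$ of $\qq_\iota\subset\Lambda^2V\otimes\OO_Y$. The quotient $\qq_\iota/\mathfrak n$ is filtered by line bundles among which the exceptional one does not occur. The bundle $\mathfrak n$ is an extension of $R_l\otimes(R_l^\perp/R_l)$ by $\Lambda^2R_l$. Moreover $R_l^\perp/R_l$ is trivial, being the sum of the fixed space $(\tilde V_-\cap V)^\perp\subset V$ and a line bundle with a nondegenerate quadratic form. So $\mathfrak n$ has a filtration with quotients $\OO(-f_i)$ and $\OO(-f_i-f_j)$. It follows that $H^2(\qq_\iota)=0$.

To treat boundary points we use the following observation.

\begin{lemma}\label{plane}
Let $m\in\A$. Suppose that a conjugation invariant plane $\Pi$ is the sum of isotropic lines $\ell\subset\tilde V_+$ and $\ell'\subset\tilde V_-$, with $\ell=P_1$ if $a=2$. Then $C_m\not\subset D$.
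\end{lemma}

\begin{proof}
Choose $P_k\supset\ell$ and $\tilde R\supset\ell'$. Then $F_{l+k}$ contains $\Pi\cap V$, and hence a nonzero real vector. So it is degenerate.
\end{proof}

In (2b) we have $\tilde V_+=\ell_+\oplus\ell_-$ with isotropic lines $\ell_\pm$ and $P_1=\ell_+$. We replace $\A$ by its subvariety $\{\ell_-\subset V\}$, which meets $\tU$ in $M=\tB_+\times\B_-$. At a boundary point of $M$, the form $h$ vanishes on $\ell_+$ or on $\ell_-$. That line then lies in a conjugation invariant isotropic plane $\Pi$, which is its sum with a line $\ell'\subset\tilde V_-$.

For $\ell_+$, Lemma~\ref{plane} applies. For $\ell_-$ we can take $\Pi\subset V$, and then choose $R_1=\ell'$. The smallest member of the resulting flag in $Z$ is not negative definite, although it is so on $D$. This proves (i) and completes the Hermitian case.

\section{Non-Hermitian case}\label{nonhermitian}

\subsection{Orthogonal groups}

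In (2c) only the boundary points remain. Let $m\in\A\cap\bd(\tU)$. By (F3), $h$ is nonnegative on the isotropic cone of $\tilde V_+$ and vanishes there at some $z\ne0$. Differentiating at this minimum gives $\langle v,\bar z\rangle=0$ for all $v\in z^\perp\cap\tilde V_+$. Hence $\bar z=cz+z'$ with $z'\in\tilde V_-$ isotropic.

If $z'\ne0$, Lemma~\ref{plane} applies to the span of $z$ and $\bar z$. Otherwise $\tilde V_+$ contains a real isotropic vector. The same alternative holds for $\tilde V_-$. If both spaces contain real isotropic vectors, the lemma applies to their span. This proves (i).

\subsection{The split group of type $G_2$}

Let $V=\C^7$ be the complexified imaginary split octonions, of signature $(3,4)$. The cross product satisfies
\begin{equation}\label{cross}
u\times(u\times v)=\langle u,v\rangle u-\langle u,u\rangle v .
\end{equation}
An isotropic plane is \emph{special} if the cross product vanishes on it. The three flag manifolds consist of isotropic lines $p$, of special planes $\ell$, and of pairs $p\subset\ell$. The space $\Ann(p)=\{v:p\times v=0\}$ is isotropic of dimension $3$. The special planes through $p$ are the planes between $p$ and $\Ann(p)$.

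The flag domains are distinguished by signatures. The line $p$ is positive or negative, and $\ell$ has signature $(1,1)$ or $(0,2)$. The five domains in (3) are those which involve no negative definite $\ell$. A point $m\in\tilde\Omega$ is an oriented splitting $V=V_+\oplus V_-$.

The two domains in the quadric are flag domains of $\tilde G_0$. We take for $C_m$ the conic in $\PP(V_+)$, respectively the quadric surface in $\PP(V_-)$. Then (i) is (F3), and $h^0(\N_{C_m})=d=12$ by homogeneity.

The domain of pairs with $p$ positive is the full preimage of the first of these, since the fibers correspond to the compact root $2e$. We take the ruled surface over the conic, and (i) and (ii) are inherited.

For the domain of planes of signature $(1,1)$ we project this ruled surface. The projection is injective, since $p=\ell\cap V_+$. So for $m\in M$ it is an embedding by Lemma~\ref{smooth}. Its relative tangent bundle has weight $-e+f$. It has degree $-1$ on the rulings and thus no cohomology, which gives $h^0(\N_{C_m})=d$. At a boundary point of $M$ the conic contains a line $p$ on which $h$ vanishes. Some special plane through $p$ is then $h$-orthogonal to $p$, hence degenerate. This gives (i).

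There remains the domain of pairs with $p$ negative and $\ell$ of signature $(1,1)$. The negative definite isotropic planes in $V$ form two flag domains of $\tilde G_0$, whose base cycles are the two rulings of the quadric surface. The special ones form a single $G_0$-orbit, so one of the two domains contains no special plane. For $p$ in the quadric surface of $V_-$, let $R=\langle r_1,r_2\rangle\supset p$ be the plane of the corresponding ruling, and put $c=r_1\times r_2$. Let $\A$ be the set where $c\ne0$ for all $p$. It contains $\tU$. By \eqref{cross}, $c\times R=0$ and $c$ is isotropic. Also $c\notin R$, because $R$ is not special. So we can define
\[
C_m=\{(p,\ p\oplus\C c)\}.
\]

Let $m\in\tU$ and suppose that $h(c,c)=0$. By \eqref{cross}, $\Ann(c)\cap\Ann(\bar c)$ contains $c\times\bar c$, and it contains $c$ if this product is zero. So $\Ann(c)$ contains a nonzero real vector. That vector is isotropic and orthogonal to the negative definite $4$-space $R+\bar R$, which is impossible. By continuity $h(c,c)>0$, and $C_m\subset D$.

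At boundary points $C_m\not\subset D$, as one sees by projecting to the quadric. The relative tangent bundle of that projection has weight $-e+3f$, so it has no cohomology on $C_m$. Hence $h^0(\N_{C_m})=d$.

\subsection{The split group of type $F_4$}

Here $Z$ is a hyperplane section of the Cayley plane $\tilde Z\subset\PP(\C^{27})$. Under $\tilde K=SL_2\cdot SL_6$,
\[
\C^{27}=\Lambda^2\C^6\oplus(\C^2\otimes\C^{6*}),\qquad\tilde\s=\C^2\otimes\Lambda^3\C^6 .
\]
The invariant Hermitian form $h$ is positive on the first summand and negative on the second, and $D=Z\cap\{h>0\}$. For $m=gx_0\in\tilde\Omega$ put $\tilde C_m=g\,Gr(2,6)$. On $\A=\{m:\tilde C_m\not\subset Z\}$ let $C_m$ be the intersection cycle $\tilde C_m\cdot Z$.

If $m\in\tU$, then $h>0$ on $\tilde C_m$. By Lemma~\ref{smooth}, $m\in\A$ and $C_m$ is a transversal hyperplane section of $\tilde C_m$. Such sections of $Gr(2,6)$ form a single $SL_6$-orbit, and $\N_{C_m}$ is the restriction of the normal bundle of $\tilde C_m$ in $\tilde Z$. This proves (ii).

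\begin{lemma}
There is a closed semialgebraic set $S\subset\tilde\Omega$ of real codimension at least $4$ such that, for $m\in\bd(\tU)\setminus S$, the space $\tilde\s_m\cap\tilde\g_0$ contains a nonzero root vector.
\end{lemma}

\begin{proof}
Let $J\subset\PP(\tilde\g)$ be the $21$-dimensional variety of root vectors. By the Bruhat decomposition, any two of its points are root vectors for a common Cartan subalgebra. The points which commute with the highest root vector fill the Schubert cells of the roots having nonnegative product with the highest root. The largest of these cells belongs to the lowest root of the subsystem $A_5$ and has dimension $15$. So commuting pairs have complex codimension $6$ in $J\times J$. The set of pairs $(X,\bar X)$ is totally real, and hence $\{[X,\bar X]=0\}$ has real codimension at least $6$ in $J$.

The root vectors of the ideal $\mathfrak{sl}_2\subset\tilde\kk_m$ form a conic in $J$. Let $S$ be the set of those $m$ whose conic meets $\{[X,\bar X]=0\}$. The family of conics maps submersively to $J$, so $S$ has real codimension at least $4$.

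The conic at $x_0$ is the base cycle of a component of $\{\kappa(X,\bar X)\ne0\}$. By (F3), for $m\in\bd(\tU)$ the function $\kappa(X,\bar X)$ is semidefinite on the conic and has a zero $X$. Differentiation gives $\kappa([\tilde\kk_m,X],\bar X)=0$. Thus $i[X,\bar X]\in\tilde\s_m\cap\tilde\g_0$. If $m\notin S$ this bracket is nonzero. It is a root vector, since $X$ and $\bar X$ do not belong to opposite roots.
\end{proof}

Let $m$ and a real root vector $X\in\tilde\s_m$ be as in the lemma. The group $\tilde K_m$ is transitive on each component of the fixed set of $\theta_m$ in $J$. So $[X]$ lies in its closed orbit in $\PP(\tilde\s_m)$, that is, $X=u\otimes v_1\wedge v_2\wedge v_3$. It maps $\C^2\otimes\C^{6*}$ by contraction onto $\Lambda^2\langle v_1,v_2,v_3\rangle$, which defines a projective plane in $\tilde C_m$.

Since $X$ is skew for $h$ and $X^2=0$ on $\C^{27}$, the form $h$ vanishes on this plane. The plane meets every hyperplane, so $\tilde C_m\cap Z\not\subset D$. Removing $S$ disconnects no open set. Therefore the component of $\{m\in\A:C_m\subset D\}$ which contains $\tU$ lies in the closure of $\tU$. The interior of that closure is $\tU$ (\cite[Theorem 2.4]{HH}), and (i) follows.

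\subsection{Complex groups}

Write $H\subset\tilde H$ for the pair in (5), and $\sigma$ for compatible compact conjugations. Then $G=H\times H$, $G_0=\{(g,\sigma g)\}$, $K$ is the diagonal, and $\tilde\Omega=\tilde H$. Since $-1$ lies in the Weyl group of $H$, conjugation of parabolic subalgebras by $\sigma$ preserves $Z_1$ and $Z_2$. The base cycle consists of the incident pairs $(z_1,z_2)$. The domain $D$ consists of the pairs for which $z_1$ and $\sigma z_2$ are in general position.

The group $\tilde H$ acts on $Z_1$ (\cite{O}). Put $\A=\tilde H$ and $C_g=(g,1)C_0$. Condition (ii) is clear. For (i) we claim that $z'\in Z_1$ is opposite to $z\in Z_1$ if and only if $z'$ is in general position with every $z_2$ incident to $z$.

If $z'$ is opposite to $z$, its orbit under the unipotent radical of the isotropy group of $z$ is open. This radical fixes every such $z_2$, which proves one implication.

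Conversely, let $\varpi_1,\varpi_2$ be dominant weights defining $Z_1,Z_2$, with $\varpi_1$ fundamental. Choose a maximal torus for which $z$ and $z'$ have weights $\varpi_1$ and $\nu$. If $w$ is in the stabilizer of $\varpi_1$ in the Weyl group, the point of weight $w\varpi_2$ is incident to $z$. General position gives $\langle\nu,w\varpi_2\rangle=-\langle\varpi_1,\varpi_2\rangle$. The average of the $w\varpi_2$ is the orthogonal projection of $\varpi_2$ to $\R\varpi_1$, which is nonzero. Hence $\langle\nu,\varpi_1\rangle=-|\varpi_1|^2$ and $\nu=-\varpi_1$. The claim follows.

Thus $C_g\subset D$ if and only if $gz$ is opposite to $\sigma z$ for all $z\in Z_1$. This says that the Hermitian product of $gz$ and $z$ in the minimal embedding of $Z_1$ never vanishes. Equivalently, the translate of the diagonal by $g$ lies in the flag domain of $\tilde G_0$ in $Z_1\times Z_1$. So (i) is (F3) for $\tilde G_0$.

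\subsection{The three remaining series}

In (6)--(8) there is a projection $\pi:Z\to Z'$ and a subbundle $\F^*$ of the trivial bundle $Z'\times E^*$ such that $Z$ is a bundle of flags in $\F$. They are as follows.

\begin{center}
\begin{tabular}{c|l|l|l}
&point of $Z'$&fiber of $\F^*$&$D'=\pi(D)$\\ \hline
(6)&$l$-plane $F$&$(V/F)^*$&$F\cap\bar F=0$\\
(7)&line $F$&$F\wedge V$&$F\ne\bar F$\\
(8)&maximal isotropic $F$, in one family&$F$&$\dim F\cap\bar F=1$
\end{tabular}
\end{center}

Over a point of $D'$ the fiber of $\F^*$ contains exactly one real line, spanned by some $\xi\in\Xi$. A flag over this point lies in $D$ if and only if $\xi$ does not vanish on its smallest member $\F_1\subset\F$. In (6) this says that $\bar F$ and the next member span $V$. In (7) it says that $\bar F$ is not in the hyperplane of the flag. In (8) it says that the chosen hyperplane of $F$ misses the radical of $h$.

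For $x\in\Omega$ let $C'_x\subset Z'$ be the translate of the base cycle of $D'$. By Proposition~\ref{T}, $h^0(\N_{C'_x})=\dim\s$. The bundle $\F|C'_x$ has a $K_x$-invariant section $\eta_x$, depending equivariantly on $x$, such that
\[
\xi(\eta_x)^2=f_x(\xi)\qquad\text{for all $\xi$ in the fibers of }\F^*|C'_x .
\]
In (6) it is a unit vector of $F^\perp/F$. In (7) it is $z\wedge v\mapsto b_x(z,v)$ for $z\in F$. In (8) it is a suitably normalized linear form on $F$ with kernel $(F\cap V_+)\oplus(F\cap V_-)$.

Each $y\in E$ also defines a section of $\F$. Let $\A\subset\Omega\times E$ be the set where $s=\eta_x-y$ has no zero on $C'_x$. Let $C_{x,y}$ consist of the flags over $C'_x$ with $s\in\F_1$. Then $C_{x_0,0}$ is $K$-stable and contained in $D$, so it is $C_0$.

\emph{Condition} (i). If $C_{x,y}\subset D$, then $C'_x\subset D'$, so $x\notin\bd(\U)$. Let $x\in\U$. Then $f_x(\xi)\ne0$ for $\xi\in\Xi$ by (F2), since $x\mapsto f_x(\xi)$ is an eigenfunction of an Iwasawa-Borel subgroup. The group $K_x$ is transitive on each nonzero level set of $f_x$ in the complexified cone of $\Xi$. Indeed, that set is a complex sphere, the space of oriented nondegenerate planes, or a product of two complex spheres. Hence, for every $\xi\in\Xi$ and either square root $c$ of $f_x(\xi)$, there is a point of $C'_x$ at which $\xi\in\F^*$ and $\xi(\eta_x)=c$. It follows that the inequalities in \eqref{linear} hold if and only if $(x,y)\in\A$ and $C_{x,y}\subset D$.

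\emph{Condition} (ii). On $C=C_{x,y}$ there is an exact sequence
\[
0\to\F/\F_1\to\N_C\to\pi^*\N_{C'_x}\to0 .
\]
We have $h^0(C,\F/\F_1)=h^0(C'_x,\F/\OO s)=h^0(C'_x,\F)-1$, which does not depend on $y$. For $y=0$ the bundle $\F/\OO s$ is $F^*$ in (6), the tangent bundle of the quadric $C'_x$ in (7), and $(F\cap V_+)^*\oplus(F\cap V_-)^*$ in (8). In each case its space of sections is $E$. Hence $h^0(\N_C)\le\dim E+\dim\s=d$.

This also shows that $H^0(C'_x,\F)=\C\eta_x\oplus E$. For $(x,y)\in M$ the cycle determines $x$ and the line $\C s$, and therefore $y$. So the family is injective on $M$.

\emph{Condition} (iii). Let $(x(t),y(t))$ be a punctured disk in $M$ which is meromorphic at $0$. By Lemma~\ref{extension}, $x(t)$ extends with $x(0)\in\U$. Write $y=t^{-k}y_1$ with $y_1$ holomorphic and $k\ge0$ minimal. The functions
\[
t^{2k}f_{x(t)}(\xi)-\xi(y_1(t))^2,\qquad\xi\in\Xi,
\]
have no zeros for $t\ne0$. Since $\Xi$ is connected, Hurwitz's theorem shows that either all or none of them vanish at $0$.

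The set $\Xi\cup\{0\}$ contains a real subspace of dimension $3$, so $\xi_0(y_1(0))=0$ for some $\xi_0\in\Xi$. If $k>0$, all the functions therefore vanish at $0$. Then $y_1(0)=0$, contrary to minimality. So $k=0$. Now the function for $\xi_0$ does not vanish at $0$, hence none does, and $(x(0),y(0))\in M$.

This completes the proof of Theorem~\ref{list}.\qed

\section{The normal exponential map}\label{normal}

We begin with two lemmas which hold for every $G_0$.

\begin{lemma}\label{proper}
If $L\subset\U$ is compact, the action map $G_0\times L\to\Omega$ is proper.
\end{lemma}

\begin{proof}
Let $X_0\in\g_0$ be a vector for the highest restricted root. The function $\kappa(X_0,\theta_xX_0)$ has no zeros on $ANx_0$. Since $G_0X_0=\R_{>0}K_0X_0$, (F2) gives a constant $c>0$ with $|\kappa(X,\theta_xX)|\ge c|X|^2$ for $x\in L$ and $X\in G_0X_0$.

Suppose that $g_jx_j$ converges in $\Omega$, with $x_j\in L$. Then $c|\Ad(g_j^{-1})X|^2\le|\kappa(X,\theta_{g_jx_j}X)|$ is bounded for each such $X$. These vectors span $\g_0$, so $(g_j)$ is bounded.
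\end{proof}

The geodesics of the canonical connection $\nabla$ of $\Omega$ are the curves $g\exp(tw)x_0$ with $w\in\s$ and $t\in\R$. Define a smooth $G_0$-invariant function on $\U$ by
\[
u(g\exp(iX)x_0)=-\operatorname{tr}\log\cos\ad X .
\]
Its sublevel sets are closed in $\Omega$ by Lemma~\ref{proper}. Functions of this kind are known to be plurisubharmonic (\cite{BHH}). We need the following refinement, in which imaginary parts are taken with respect to $\s_0$.

\begin{lemma}\label{convex}
Let $X\in\s_0$ with $\|\ad X\|<\pi/2$, and put $a=\exp(iX)$. There is $c>0$ such that
\[
\frac{d^2}{dt^2}\Big|_{t=0}u(a\exp(tw)x_0)\ge c\,|\im w|^2\qquad(w\in\s).
\]
In particular, $u$ is convex along geodesic segments in $\U$.
\end{lemma}

\begin{proof}
We may assume $X\in\mathfrak a_0$. We prove the inequality with $c=\min_\alpha\alpha(X)\cot\alpha(X)$, where $\alpha$ runs through the restricted roots. By continuity we may take $X$ regular.

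The function $\varphi=-\operatorname{tr}\log\cos\ad$ on $\mathfrak a_0$ is Weyl invariant, and its Hessian is at least $\kappa$. Let $X^*$ be its gradient at $X$. Comparing the gradients at $X$ and at $s_\alpha X$ gives $\alpha(X^*)/\alpha(X)\ge1$.

Identify the tangent space at $ax_0$ with $\s$ by means of $a$. For $\zeta\in\g_0$ write $\Ad(a^{-1})\zeta=\zeta_\kk+\zeta_\s$. The vector field of $\zeta$ has value $\zeta_\s$, and $\nabla_w\zeta=[\zeta_\kk,w]$. By invariance $\zeta u=0$ and $du(w)=\im\kappa(X^*,w)$. Therefore
\[
\Hess u(\zeta_\s,w)=-du(\nabla_w\zeta)=-\im\kappa([X^*,\zeta_\kk],w).
\]
Taking $\zeta\in\mathfrak a_0$ shows that $\mathfrak a_0$ is in the kernel of the Hessian.

The orthogonal complement of $\mathfrak a_0$ in $\s_0$ has an orthonormal basis of vectors $P$ with the following property: there are a root $\alpha$ and $R\in\kk_0$ such that $[H,P]=\alpha(H)R$ and $[H,R]=\alpha(H)P$ for $H\in\mathfrak a_0$. With $\tau=\alpha(X)$,
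\[
\Ad(a^{-1})P=\cos\tau\,P-i\sin\tau\,R,\qquad\Ad(a^{-1})R=\cos\tau\,R-i\sin\tau\,P .
\]
Taking $\zeta=P$ and $\zeta=R$ we obtain
\[
\Hess u(P,w)=\alpha(X^*)\tan\tau\,\re\kappa(P,w),\qquad
\Hess u(iP,w)=\alpha(X^*)\cot\tau\,\im\kappa(P,w).
\]
The first coefficient is nonnegative and the second is at least $c$. On the remaining summand $i\mathfrak a_0$ the Hessian is that of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tube}]
There are a simple real Lie algebra $\hat\g_0\supset\tilde\g_0$ and a finite group $\Gamma$ of its automorphisms, commuting with $\theta$, such that $\g_0$ is the fixed algebra of $\Gamma$ and $\tilde\g_0$ is that of a subgroup. Outside type $G_2$, take $\hat\g_0=\tilde\g_0$ and $\Gamma=\{1,\gamma\}$. In type $G_2$, take $\hat\g_0=\mathfrak{so}(4,4)$ or $\mathfrak{so}_8(\C)$, let $\Gamma=S_3$ act by triality, and let $\gamma$ have order $3$. In all cases
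\begin{equation}\label{commute}
\gamma w\ne w,\qquad[w,\gamma w]=0\qquad(0\ne w\in\tilde W).
\end{equation}
In the first case $\gamma w=-w$. In the second, the fixed algebra of $\gamma$ is $\g$. The bracket vanishes there because, as $G_2$-modules, $S^2\C^7=\C\oplus\C^{27}$ and $\mathfrak{so}_8=\g_2\oplus\C^7\oplus\C^7$ have no common constituent.

The weights of the $\g$-module $\hat\g$ lie in the convex hull of the roots of $\g$. So for $X\in\s_0$ the norm of $\ad X$ is the same on $\g$ as on $\hat\g$. The same holds for $\tilde\g$. Passing to fixed points in (F1) gives
\[
\hat\U\cap\Omega=\U,\qquad\hat\U\cap\tilde\Omega=\tU .
\]
Let $u$ be the function above on $\hat\U$. It is $\Gamma$-invariant, and the $\Gamma$-average of every $w\in\tilde W$ is zero. Hence, for $[g,w]\in\mathcal W$, the function $u(g\exp(tw)x_0)$ has derivative zero at $t=0$. By Lemma~\ref{convex} it is convex, so it is nondecreasing on $[0,1]$.

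We show that $\Exp:\mathcal W\to\tU$ is proper. Let $v_j\in\mathcal W$ be such that $y_j=\Exp v_j$ converges in $\tU$. By the monotonicity just proved, all the corresponding geodesic segments lie in one set $\{u\le c\}$, which is closed in $\hat\Omega$. Passing to a subsequence, we can write $v_j=[g_ja_j,w_j]$ with $g_j\in G_0$ and $a_j=\exp(iX_j)\to a=\exp(iX)$, where $X_j\in\s_0$ and $\|\ad X\|<\pi/2$.

Suppose that $|w_j|\to\infty$ and $w_j/|w_j|\to w$. Then the whole ray $a\exp(tw)x_0$, $t\ge0$, lies in $\{u\le c\}$. On it $u$ is convex, nondecreasing and bounded, hence constant. By Lemma~\ref{convex}, $w\in\hat\s_0$. So $w-\gamma w$ is a nonzero element of $\hat\s_0$, and $\ad(w-\gamma w)$ has a positive eigenvalue. It follows that the spectral radius of $\exp(2\ad(w_j-\gamma w_j))$ tends to infinity. But by \eqref{commute} this operator is conjugate to $\theta_{y_j}\theta_{\gamma y_j}$, which converges. This is a contradiction.

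We may therefore assume that $w_j$ converges. Then $g_j^{-1}y_j=a_j\exp(w_j)x_0$ converges in $\{u\le c\}$, and $(g_j)$ is bounded by Lemma~\ref{proper}. A subsequence of $(v_j)$ thus converges in $G\times_K\tilde W$. The segment of its limit lies in $\{u\le c\}$, so the limit belongs to $\mathcal W$. This proves properness.

The set $\mathcal W$ is open and connected in the affine variety $G\times_K\tilde W$, and it has the dimension of $\tU$. So $\Exp$ is a finite surjective map. Its fiber over $x_0$ is finite and $K_0$-stable, so it consists of $K_0$-fixed points. By (F1) and $\tilde W^K=0$, the only such point is $[1,0]$, where the differential is the identity of $\s\oplus\tilde W$. Hence $\Exp$ has degree one and is biholomorphic.
\end{proof}

As explained in \S2, Theorems~\ref{list} and~\ref{tube} together prove Theorem~\ref{main}.

\end{document}
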